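# Breathers of every non-resonant frequency for FPU chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the infinite FPU chain with a cubic and a quartic term has a breather with a prescribed non-resonant fundamental frequency if and only if the quartic coefficient is positive. The cubic term is arbitrary. The existence part extends to chains with a hard on-site potential, apart from finitely many values of the ratio of the two quartic coefficients. For FPU chains with a single-well potential, we also obtain a breather of least action at each such frequency. The proofs do not use a computer.

## 1. Introduction

The subject of this paper is the infinite chain

$$\omega^2\ddot q_j=\phi'(q_{j+1}-q_j)-\phi'(q_j-q_{j-1})-\psi'(q_j),\qquad j\in\mathbb Z,\tag{1.1}$$

with $\omega>0$, $\phi(x)=\frac12\phi_2x^2+\frac13\phi_3x^3+\frac14\phi_4x^4$, and $\psi(x)=\frac12\psi_2x^2+\frac14\psi_4x^4$. The case $\psi=0$ is the Fermi-Pasta-Ulam (FPU) chain.

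A *breather with frequency $\omega$* is a solution of (1.1) that is real analytic in $t$, has fundamental period $2\pi$, and converges to constants $q_\pm$ as $j\to\pm\infty$, exponentially and uniformly in $t$. We require $q_\pm=0$ unless $\psi=0$.

Arioli and Koch [1, Theorem 1.1] gave a computer-assisted existence proof for thirteen such solutions, at the parameter values listed in their Table 1. Our aim is to replace isolated parameter values by whole ranges. Except in Proposition 1.4, we assume that

$$\phi_2>0,\qquad\text{and either}\quad\psi=0\quad\text{or}\quad\psi_2>0,\ \psi_4\ge0.\tag{1.2}$$

We call $\omega$ *non-resonant* if $(k\omega)^2\notin[\psi_2,\psi_2+4\phi_2]$ for all integers $k\ge1$. For the FPU chain this means $\omega^2>4\phi_2$, and here we have a complete answer.

**Theorem 1.1.** *Let $\psi=0$, $\phi_2>0$, $\phi_3\in\mathbb R$, and $\omega^2>4\phi_2$. Then (1.1) has a breather with frequency $\omega$ if and only if $\phi_4>0$.*

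In particular, the $\alpha$-model ($\phi_4=0$) has no non-resonant breathers of any amplitude. The existence part is a special case of the next theorem. We write $\langle\cdot\rangle$ for the time average.

**Theorem 1.2.** *There is a finite set $\Theta\subset(\frac12,5)$ with the following property. Assume (1.2), $\phi_4>0$, and $\psi_4/\phi_4\notin\Theta$. Then for every $\phi_3\in\mathbb R$ and every non-resonant $\omega$, the equation (1.1) has breathers with frequency $\omega$ and arbitrarily large amplitude $\sup_{j,t}|q_j-\langle q_j\rangle|$.*

This includes frequencies below the phonon band. The solutions in Theorem 1.2 are close to one, or to a sum of two, breathers whose frequencies are large prime multiples of $\omega$. So it is natural to ask for a basic breather at the frequency $\omega$ as well. A candidate is a solution that minimizes the action

$$L(q)=\sum_j\Bigl\langle\tfrac12\omega^2\dot q_j^2-\phi(q_{j+1}-q_j)-\psi(q_j)\Bigr\rangle.\tag{1.3}$$

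**Theorem 1.3.** *Let $\psi=0$, $\phi_2>0$, $0<\phi_3^2<4\phi_2\phi_4$, and $\omega^2>4\phi_2$. Consider the $2\pi$-periodic solutions of (1.1) that are even in $t$ and satisfy $0<\sum_j\langle\dot q_j^2+(q_{j+1}-q_j)^2\rangle<\infty$. This set is nonempty, and $L$ attains a minimum on it. Every minimizer is a breather with frequency $\omega$, and*

$$\frac{\omega^2-4\phi_2}{4}\sum_j\langle\dot q_j^2\rangle\le L(q)\le\frac{(\omega^2-3\phi_2+\phi_3^2/\phi_4)^2}{27\phi_4}.\tag{1.4}$$

The condition $\phi_3^2<4\phi_2\phi_4$ says that $0$ is the only critical point of $\phi$. It is weaker than convexity, and it cannot be relaxed. If it fails, then $\phi$ has a positive critical value, and $L$ is unbounded below on static solutions.

For even potentials, a standard variational argument gives the following. We include it for the comparison with [1].

**Proposition 1.4.** *Let $\phi_3=0$, with no sign conditions on the other coefficients. Put $\Lambda_2=\max(\psi_2,\psi_2+4\phi_2)$ and $\Lambda_4=\max(\psi_4,\psi_4+16\phi_4)$, and let $\omega^2>\Lambda_2$. A breather with frequency $\omega$ that is odd in $t$ exists if and only if $\Lambda_4>0$. It satisfies $\sup_{j,t}q_j^2\ge(\omega^2-\Lambda_2)/\Lambda_4$.*

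**Remark 1.** Proposition 1.4 applies to rows 1–12 of Table 1 in [1], and Theorem 1.2 applies to row 13. In each case we obtain a breather with $\sup|q|>1$. We do not recover the numerical enclosures, the stability results, or all of the symmetries given there.

**Remark 2.** The set $\Theta$ is defined in Lemma 5.1. It marks a degeneracy in our construction, and we have not been able to remove it. It plays no role if $\psi_4\le\phi_4/2$.

The existence of breathers was proved by MacKay and Aubry [2] for weak coupling, and by Flach [3] for homogeneous even potentials. Yoshimura and Doi [4] obtained strongly localized breathers and multi-breathers for even FPU potentials. For asymmetric potentials, James [5] showed that small breathers exist near the band edge if $3\phi_2\phi_4>4\phi_3^2$, and that they do not exist under the reverse inequality. Aubry, Kopidakis, and Kadelburg [6] found breathers for strictly convex quartic $\phi$ by a constrained variational method, in which the frequency is not prescribed. Large breathers near the band edge, also for non-convex $\phi$, were observed numerically in [7].

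The minimax results with prescribed period in [8, 9, 10] assume that the anharmonic part of the potential is nonnegative and superquadratic. This fails whenever $\phi_3\ne0$. An existence statement for all frequencies above the band appears in [11]. It is derived from Schauder's theorem in a ball that contains the zero solution, and we do not see how that solution is excluded.

The main new ingredient for Theorem 1.3 is an inequality that replaces superquadraticity and remains valid down to the band edge. It relies on the fact that the mean force in each bond vanishes. This fact was used in [12] to exclude breathers for purely repulsive interactions. For Theorem 1.2 we perturb a separable solution of the homogeneous chain, in the spirit of [3, 4]. We then use the persistence of a local index under prime iteration, an idea familiar from the theory of closed geodesics [13].

Section 2 introduces the functional setting. Section 3 contains the inequalities and the non-existence proof. Theorem 1.3 is proved in Section 4, and Theorem 1.2 in Sections 5 and 6.

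## 2. The action functional

### 2.1. Notation

Functions of $t$ are $2\pi$-periodic. We set

$$(\nabla q)_j=q_{j+1}-q_j,\qquad(\nabla^*q)_j=q_{j-1}-q_j,\qquad\|q\|_2^2=\sum_j\langle q_j^2\rangle,\qquad\|q\|_\infty=\sup_{j,t}|q_j(t)|.$$

A scalar function $u$ with mean zero satisfies

$$\langle u^2\rangle\le\langle\dot u^2\rangle,\qquad\sup u^2\le\tfrac{\pi^2}3\langle\dot u^2\rangle.\tag{2.1}$$

Let $E_1$ be the Hilbert space of chains $v$ with $\langle v\rangle=0$ and finite norm $\|v\|=\|\dot v\|_2$. Let $E_0$ be the Hilbert space of time-independent chains $a$ with norm given by $\|a\|^2=\phi_2\|\nabla a\|_2^2+\psi_2\|a\|_2^2$. If $\psi=0$, the last term is absent, and chains that differ by a constant are identified. Put $E=E_0\oplus E_1$, with inner product $(\cdot,\cdot)$. Finitely supported chains are dense in $E$.

By (2.1), $L$ is a continuous polynomial on $E$. Its critical points are the solutions of (1.1) that lie in $E$, and these include all breathers. If $\psi=0$, then every critical point satisfies, with $r=\nabla q$,

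$$\langle\phi'(r_j)\rangle=0\quad\text{for all }j,\qquad\omega^2\|\dot q\|_2^2=\sum_j\langle r_j\phi'(r_j)\rangle.\tag{2.2}$$

We regard $L'(q)$ as a vector in $E$ and write $L''(q)=A+K(q)$, where $A=L''(0)$. The operator $K(q)$ is compact, since $\phi''(r_j)-\phi_2$ and $\psi''(q_j)-\psi_2$ tend to zero uniformly as $|j|\to\infty$. The operator $A$ equals $-\mathrm I$ on $E_0$, and $\omega^2-k^{-2}(\phi_2\nabla^*\nabla+\psi_2)$ on the $k$-th harmonic. So $A$ is invertible if $\omega$ is non-resonant.

### 2.2. Decay

**Proposition 2.1.** *If $\omega$ is non-resonant, then every critical point of $L$ with fundamental period $2\pi$ is a breather.*

**Proof.** Let $\psi_2>0$. The linear part of (1.1) is inverted by the Fourier multipliers $[\psi_2+2\phi_2(1-\cos\xi)-k^2\omega^2]^{-1}$. They are analytic and bounded on some strip $|\operatorname{Im}\xi|\le2\gamma$, uniformly in $k\in\mathbb Z$. Hence the bounded sequence $z_j=\|q_j\|_{H^1}$ satisfies

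$$z_j\le\sum_ie^{-2\gamma|i-j|}\varepsilon_iz_i,\qquad\varepsilon_i\to0\ \text{ as }|i|\to\infty.$$

If $\psi=0$, the same holds for $z_j=\|r_j\|_{H^1}$. Here we apply $\nabla$ to (1.1) for the harmonics $k\ne0$, and use (2.2) for $k=0$.

With $w_j=\min(e^{\gamma|j|},M)$ we get $\sup w_jz_j\le C+\frac12\sup w_jz_j$, where $C$ is independent of $M$. Thus $z_j=O(e^{-\gamma|j|})$, which gives the required convergence of $q_j$. Finally, $q$ is analytic in $t$ because it solves a polynomial differential equation in $\ell^\infty$. ∎

### 2.3. Even potentials

**Proof of Proposition 1.4.** On the odd subspace of $E_1$, write $L=\frac12\mathcal Q_2-\frac14\mathcal Q_4$, with $\mathcal Q_k$ homogeneous of degree $k$. Then $\mathcal Q_2^{1/2}$ is an equivalent norm. Any solution satisfies

$$(\omega^2-\Lambda_2)\|q\|_2^2\le\mathcal Q_2(q)=\mathcal Q_4(q)\le\Lambda_4\sum_j\langle q_j^4\rangle.$$

This gives the necessity of $\Lambda_4>0$ and the lower bound.

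Let $\Lambda_4>0$. Long constant or alternating chains show that $\mu=\sup\mathcal Q_4/\mathcal Q_2^2$ is positive. Take a maximizing sequence with $\mathcal Q_2(q^n)=1$. Since $\mathcal Q_4(q^n)\le C\|q^n\|_\infty^2$, a subsequence of lattice translates has a weak limit $q\ne0$. Let $\alpha=\mathcal Q_2(q)\in(0,1]$. The convergence is uniform at each site, so

$$\mu=\mathcal Q_4(q)+\lim\mathcal Q_4(q^n-q)\le\mu\bigl(\alpha^2+(1-\alpha)^2\bigr).$$

Thus $\alpha=1$ and $q$ is a maximizer. A multiple of $q$ solves (1.1). If $q$ had period $2\pi/k$ with $k\ge2$, then $q(t/k)$ would have the same $\mathcal Q_4$ and a smaller $\mathcal Q_2$, which is impossible. The proof of Proposition 2.1 applies, since only harmonics $k\neq0$ occur. ∎

## 3. Bonds with zero mean force

In this section $\psi=0$.

### 3.1. The third moment

For a scalar function $u\in H^1$ with mean zero, put $X(u)=\langle\dot u^2-u^2\rangle\ge0$. If $u\ne0$, we also set

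$$m=\langle u^2\rangle,\qquad R=\sqrt{2m},\qquad\zeta=\langle u^3\rangle/m.$$

**Lemma 3.1.** *We have $\zeta^2\le\frac32X(u)$. If $u=\sum_{k\ge1}\hat u_k\cos kt$, then also $|\frac23\zeta-\hat u_2|\le X(u)/R$.*

**Proof.** Write $X=X(u)$. In terms of the complex Fourier coefficients $\gamma_k$ of $u$, we have $\langle u^3\rangle=6\operatorname{Re}\sum_{k,l\ge1}\gamma_k\gamma_l\bar\gamma_{k+l}$. Moreover $\sum_{k\ge1}|\gamma_k|^2=m/2$ and $\sum_{n\ge2}(n-1)|\gamma_n|^2\le X/6$. The first claim follows from the Cauchy-Schwarz inequality.

For the second, let $\rho^2=R^2-\hat u_1^2\le\frac23X$. Then

$$R^2\bigl(\tfrac23\zeta-\hat u_2\bigr)=\sum_{k+l\ge3}\hat u_k\hat u_l\hat u_{k+l}-\rho^2\hat u_2.$$

Since $X\ge\frac32\hat u_2^2+2\sum_{n\ge3}(n-1)\hat u_n^2$, the square of the right side is at most

$$\bigl[\tfrac12(R^4-\hat u_1^4)+\tfrac23\rho^4\bigr]X\le\tfrac76R^2\rho^2X\le R^2X^2.\qquad∎$$

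### 3.2. Non-existence

**Proposition 3.2.** *Let $\phi_2>0\ge\phi_4$. If $r\in H^1$ and $\langle\phi'(r)\rangle=0$, then $\langle r\phi'(r)\rangle\le\phi_2\langle\dot r^2\rangle$.*

**Proof.** Write $r=a+u$ with $a=\langle r\rangle$. We may assume that $u\ne0$. The polynomial $\Pi(x)=(x-a)^2-\zeta(x-a)-m$ satisfies $\langle\Pi(r)\rangle=\langle u\Pi(r)\rangle=0$. Divide $\phi'$ by $\Pi$. The remainder vanishes at $a$, because $\langle\phi'(r)\rangle=0$. So there are real numbers $k,\gamma$ with

$$\phi'(x)=k(x-a)+(\gamma+\phi_4x)\Pi(x).\tag{3.1}$$

Consequently $\langle r\phi'(r)\rangle=\langle u\phi'(r)\rangle=km+\phi_4\langle\Pi(r)^2\rangle\le km$. If $k\le\phi_2$, we are done.

Otherwise, evaluate (3.1) and its derivative at $x=0$, and eliminate $\gamma$. This yields

$$(k-\phi_2)m=-(k+\phi_2)a^2-\phi_2a\zeta+\phi_4\Pi(0)^2\le-\phi_2(2a^2+a\zeta)\le\tfrac18\phi_2\zeta^2.$$

By Lemma 3.1, $km\le\phi_2(m+X(u))=\phi_2\langle\dot r^2\rangle$. ∎

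**Proof of Theorem 1.1.** If $\phi_4\le0$, then by (2.2) and Proposition 3.2, a breather would satisfy

$$\omega^2\|\dot q\|_2^2\le\phi_2\|\nabla\dot q\|_2^2\le4\phi_2\|\dot q\|_2^2.$$

This is impossible. If $\phi_4>0$, then Theorem 1.2 applies, since $0\notin\Theta$. ∎

### 3.3. Single-well potentials

Let $0<\phi_3^2<4\phi_2\phi_4$. We measure $q$ in units of $\phi_3/(3\phi_4)$ and divide (1.1) by a constant. This preserves the form of (1.4). So until the end of Section 4 we may assume that

$$\phi'(x)=\kappa x+3x^2+x^3,\qquad\kappa>\tfrac94,\qquad\omega^2>4\kappa.\tag{3.2}$$

Define $h(R)=\min(\frac34R^2,\frac16\kappa)$ for $R\ge0$. Since $\kappa\ge2$, this function has Lipschitz constant at most $\kappa/2$, and $h(R)\le\kappa R/4$.

**Lemma 3.3.** *Let $r\in H^1$ be even, with $\langle\phi'(r)\rangle=0$, and let $u=r-\langle r\rangle$. Then*

$$\langle\kappa r^2+r^3\rangle\le\kappa\langle u^2\rangle+h(R)\hat u_2+\tfrac{11}{12}\kappa X(u).\tag{3.3}$$

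**Proof.** If $u=0$, then $r=0$ and all terms vanish. Otherwise put

$$d=-\langle r\rangle,\qquad M=3m,\qquad\tau=\zeta/3,\qquad y=\tau-d,\qquad w=\kappa-3d+d^2>0.$$

The condition $\langle\phi'(r)\rangle=0$ reads

$$M(1+y)=dw.\tag{3.4}$$

In particular, $d$ lies between $0$ and $1+\tau$. Consider

$$\mathcal E=\langle\kappa r^2+r^3\rangle-\kappa m=\kappa d^2-d^3+My.$$

Using (3.4), we find the two identities

$$\kappa d\tau-\mathcal E=\frac Mw\bigl(\kappa y^2+3dy+d^2\bigr),\qquad\mathcal E-M\tau=d\bigl(\mathcal E-(\kappa-2)d^2\bigr).\tag{3.5}$$

Since $\kappa>\frac94$, the quadratic form in the first identity is nonnegative, and $\kappa-2\ge\kappa/9$. Hence

$$\text{(a)}\quad\mathcal E\le\kappa d\tau,\qquad\qquad\text{(b)}\quad\mathcal E\le M\tau+\kappa d^2(\tau-d/9)\quad\text{if }d\ge0.$$

We claim that

$$\mathcal E\le\min(M,\kappa/3)\,\tau+4\kappa\tau^2.\tag{3.6}$$

If $\tau\le-1$, this follows from (a) and $|d|\le|\tau|$. If $-1<\tau\le0$, it follows from (b). If $\tau\ge\frac13$, it follows from (a) and $d\le4\tau$.

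Let now $0<\tau<\frac13$. Maximizing over $d$ in (b) gives $\mathcal E\le M\tau+12\kappa\tau^3\le M\tau+4\kappa\tau^2$. It remains to show that $\mathcal E\le\kappa\tau(\frac13+4\tau)$. By (a) we may assume that $e=d-\frac13-4\tau$ is positive. Then $y<0$, so $M/w\ge d$ by (3.4). Also $3y+d<0$, so

$$\kappa y^2+3dy+d^2\ge\kappa\bigl(y+\tfrac23d\bigr)^2=\tfrac19\kappa(d-3\tau)^2.$$

Now (3.5) and the inequality of arithmetic and geometric means give

$$\kappa d\tau-\mathcal E\ge\tfrac19\kappa(d-3\tau)^3=\tfrac19\kappa\bigl(e+\tau+\tfrac13\bigr)^3\ge\kappa e\tau.$$

This proves (3.6).

The right side of (3.6) equals $\frac23\zeta h(R)+\frac49\kappa\zeta^2$. By Lemma 3.1, it is at most $h(R)\hat u_2+(\frac14+\frac23)\kappa X(u)$. ∎

The term $h(R)\hat u_2$ has no sign. We absorb it by a summation by parts along the chain.

**Proposition 3.4.** *Let $r_j=a_j+v_{j+1}-v_j$, where $a_j\in\mathbb R$ and the $v_j\in H^1$ are even with mean zero. Assume that $\langle\phi'(r_j)\rangle=0$ for all $j$. Then*

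$$D_j:=\langle\omega^2\dot v_j^2-\kappa r_j^2-r_j^3\rangle+\Gamma_{j+1}-\Gamma_j\ \ge\ (\omega^2-4\kappa)\langle\dot v_j^2\rangle.\tag{3.7}$$

*Here $\Gamma_j=\Gamma(v_{j-1},v_j)$, for a fixed continuous function $\Gamma$ with $\Gamma(0,0)=0$.*

**Proof.** Let $u_j=v_{j+1}-v_j$, and let $h_j$ be the corresponding value of $h(R)$. Put $X_j=X(v_j)$ and $P_j=\langle(v_{j+1}+v_j)^2\rangle$. Let $b_j$ be the coefficient of $\cos2t$ in $v_j$, so that $b_j^2\le\frac23X_j$.

Since $u_j+u_{j-1}=(v_{j+1}+v_j)-(v_j+v_{j-1})$, the Lipschitz bound on $h$ gives $|h_j-h_{j-1}|\le\kappa(P_j+P_{j-1})^{1/2}$. Therefore

$$h_j(b_{j+1}-b_j)\le h_jb_{j+1}-h_{j-1}b_j+\tfrac12\kappa(P_j+P_{j-1})+\tfrac13\kappa X_j.$$

Insert this into (3.3), together with

$$\langle u_j^2\rangle=2\langle v_j^2\rangle+2\langle v_{j+1}^2\rangle-P_j,\qquad X(u_j)\le2X_j+2X_{j+1}.$$

The result is $\langle\kappa r_j^2+r_j^3\rangle\le4\kappa\langle\dot v_j^2\rangle+\Gamma_{j+1}-\Gamma_j$, where

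$$\Gamma_j=h_{j-1}b_j+\kappa\bigl(2\langle v_j^2\rangle-\tfrac12P_{j-1}+\tfrac{11}6X_j\bigr).\qquad∎$$

## 4. Breathers of least action

We keep the normalization (3.2). As in [8, 10], we approximate the chain by rings.

### 4.1. Rings

For $N\ge4$, let $j$ range over $\mathbb Z/N\mathbb Z$. Consider pairs $(a,v)$, where $a\in\mathbb R^N$ and the $v_j\in H^1$ are even with mean zero. Define

$$L^N(a,v)=\sum_j\bigl\langle\tfrac12\omega^2\dot v_j^2-\phi(r_j)\bigr\rangle,\qquad r=a+\nabla v.$$

For $N=\infty$ and $a\in\ell^2$, this is the restriction of $L$ to even chains. Critical points satisfy $\omega^2\ddot v=-\nabla^*\phi'(r)$ and (2.2). Since $4\phi(x)-x\phi'(x)=\kappa x^2+x^3$, they also satisfy

$$4L^N=\sum_jD_j\ge(\omega^2-4\kappa)\|\dot v\|_2^2,\qquad N\le\infty.\tag{4.1}$$

We note that both $\phi(x)$ and $x\phi'(x)$ are bounded below by a positive multiple of $x^2+x^4$.

**Lemma 4.1.** *For finite $N$, the functional $L^N$ has a critical value in $(0,L_*]$, where $L_*=\frac1{27}(\omega^2-3\kappa+9)^2$.*

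**Proof.** We use the linking theorem [14, Theorem 5.3]. It concerns a $C^1$ functional on $V\oplus W$, with $\dim V<\infty$, that satisfies the Palais-Smale condition. Suppose that the functional is nonpositive on $V$, has a positive infimum on a sphere about $0$ in $W$, and tends to $-\infty$ on $V\oplus\mathbb Re$ for some nonzero $e\in W$. Then it has a positive critical value that does not exceed its maximum on $V\oplus\mathbb Re$.

We have $L^N-\frac12DL^N\cdot(a,v)=\sum_j\langle\frac12r_j^3+\frac14r_j^4\rangle$. So along a Palais-Smale sequence,

$$|a|^2+\|\dot v\|_2^2\le C\Bigl(1+\sum_j\langle r_j^4\rangle\Bigr)\le C'\bigl(1+|a|+\|\dot v\|_2\bigr).$$

The sequence is therefore bounded. It has a convergent subsequence, since $H^1\subset C^0$ is compact.

Take $V=\{v=0\}$ and $W=\{a=0\}$. Let $e_1=-e_0=\cos t$, and $e_j=0$ otherwise. The three geometric conditions follow from the lower bound on $\phi$ and from $\omega^2>4\kappa$.

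If $u$ is a multiple of $\cos t$ and $x\in\mathbb R$, then $\phi\ge0$ and $\phi''\ge\kappa-3$ imply

$$\langle\phi(x+u)\rangle\ge\tfrac12(\kappa-3)\langle u^2\rangle+\tfrac38\langle u^2\rangle^2.$$

For $v=\lambda e$, the nonzero values of $\langle u_j^2\rangle$ are $m,4m,m$, where $m=\lambda^2/2$. Hence

$$L^N(a,\lambda e)\le(\omega^2-3\kappa+9)m-\tfrac{27}4m^2\le L_*.\qquad∎$$

**Lemma 4.2.** *Consider a sequence of nonzero critical points of $L^{N_n}$, where $N_n\to\infty$ or $N_n\equiv\infty$, with critical values at most $\ell+o(1)$. Then $L^\infty$ has a nonzero critical point with value at most $\ell$.*

**Proof.** Suppose that a critical point satisfies $\|r\|_\infty\le\eta$, with $\eta$ small. Then (2.2) gives $|a_j|\le C\eta\langle r_j^2\rangle^{1/2}$, and thus $\omega^2\|\dot v\|_2^2\le4(\kappa+C\eta)\|\dot v\|_2^2$. For a suitable $\eta>0$, independent of $N$, this forces $v=0$ and then $a=0$. So after translations, our sequence satisfies $\sup_t|r_0|\ge\eta$.

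By (4.1) and (2.2), the norms $\|\dot v\|_2$ and $\|r\|_2$ are bounded. By the equation, the $v_j$ are bounded in $C^2$. Thus, along a subsequence, each $a_j$ converges and each $v_j$ converges in $C^1$. The limit is a nonzero critical point of $L^\infty$. The numbers $D_j$ are nonnegative and converge for each $j$. So the bound on the action follows from (4.1) and Fatou's lemma. ∎

### 4.2. Proof of Theorem 1.3

By Lemmas 4.1 and 4.2, there is a nonzero even critical point with $L\le L_*$. Critical values are nonnegative by (4.1). Applying Lemma 4.2 to a minimizing sequence gives a minimizer. Every minimizer $q$ satisfies (1.4). It is not static, since $\phi'$ vanishes only at $0$. By Proposition 2.1, it remains to determine its fundamental period.

Suppose that $q(t)=Q(kt)$, where $Q$ is $2\pi$-periodic and $k\ge2$. Then $Q$ is a critical point for the frequency $k\omega$, with the same action. Let $T=\|\dot Q\|_2^2$. By (4.1) and $9-3\kappa<\kappa<\omega^2/4$,

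$$\tfrac34\omega^2T\le L_*\le\tfrac{25}{432}\omega^4,\qquad\text{so}\qquad T\le\tfrac{25}{324}\omega^2.\tag{4.2}$$

Consider a non-static bond of $Q$. In the notation of Lemma 3.3,

$$\langle r\phi'(r)\rangle=\kappa m+\langle u^4\rangle+M\bigl[d^2-2d+3\tau(1-d)\bigr].$$

The bracket is convex in $d$. It equals $3\tau$ at $d=0$ and is negative at $d=1+\tau$. So the last term is at most $3|\langle u^3\rangle|$.

Put $Y=\langle\dot u^2\rangle=m+X(u)$. Lemma 3.1 gives $\langle u^3\rangle^2\le\frac32m^2X(u)\le\frac29Y^3$. Together with (2.1), we obtain

$$\langle r\phi'(r)\rangle\le\bigl(\kappa+\sqrt{2Y}+\tfrac{\pi^2}3Y\bigr)Y.$$

Each bond has $Y\le2T$, and the sum of $Y$ over all bonds is at most $4T$. Using (2.2), (4.2), and $\omega>3$, we arrive at

$$\omega^2\le\tfrac14k^2\omega^2\le\kappa+2\sqrt T+\tfrac{2\pi^2}3T\le(0.25+0.19+0.51)\,\omega^2.$$

This is a contradiction. ∎

## 5. Fast breathers

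From now on we assume (1.2) and $\phi_4>0$. After rescaling $q$, we have $\phi_4=1$ and $\phi_3\ge0$. The ratio in Theorem 1.2 is then $\theta=\psi_4$.

### 5.1. The homogeneous chain

**Lemma 5.1.** *For each $\theta\ge0$ there is a chain $c\in\ell^2$ with*

$$c=\nabla^*(\nabla c)^3+\theta c^3,\qquad c_{1-j}=-c_j,\qquad(-1)^jc_j>0,\tag{5.1}$$

*and $|c_{j+1}|\le C|c_j|^3$ for $j\ge1$. The compact operator $H=3\nabla^*(\nabla c)^2\nabla+3\theta c^2$ on $\ell^2$ has its spectrum in $[0,3]$, and $3$ is a simple eigenvalue with eigenvector $c$. The set $\Theta$ of all $\theta$ for which $1$ is an eigenvalue of $H$ is a finite subset of $(\frac12,5)$.*

**Proof.** Put $c_j=(-1)^j\lambda^{-1/2}x_j$, where $x_{1-j}=x_j$, $x_1=1$, and $\lambda=\theta+8+(1+x_2)^3$. The equation for $c$ becomes

$$x_j=\lambda^{-1}\bigl[\theta x_j^3+(x_{j-1}+x_j)^3+(x_j+x_{j+1})^3\bigr],\qquad j\ge2.\tag{5.2}$$

Consider the box given by $0\le x_2\le0.17$ and $0\le x_j\le100^{2-j}$ for $j\ge3$. The right side of (5.2) maps this box into itself. For $j=2$ this follows from $(1.17^3+0.18^3)/(8+1.17^3)<0.17$, and for $j\ge3$ from $\lambda\ge\theta+9$. The absolute row sums of its derivative are at most $(0.09\,\theta+4.31)/(\theta+9)<\frac12$. So there is a unique fixed point in the box. By the implicit function theorem in $\ell^\infty$, it is analytic in $\theta$.

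By (5.2), all $x_j$ are positive, and $y_j=\max_{i\ge j}x_i$ satisfies $y_{j+1}\le Cy_j^3$. Hence $y_j=x_j$ for large $j$, and the decay estimate follows.

After conjugation by $(-1)^j$, the quadratic form of $\frac\lambda3H$ is

$$\sum_j(x_j+x_{j+1})^2(w_j+w_{j+1})^2+\theta\sum_jx_j^2w_j^2.$$

So $H$ becomes a positive semidefinite, irreducible matrix with nonnegative entries. It has the positive eigenvector $x$, with eigenvalue $3$. By the Perron-Frobenius theorem, this eigenvalue is the largest and is simple.

The form is the sum of $4(w_0+w_1)^2$, a right half, and a symmetric left half. The right half is at most

$$\theta w_1^2+1.37(w_1+w_2)^2+(0.07+0.03\,\theta)\sum_{j\ge2}w_j^2.$$

We compare this with $\lambda/3\ge3+\theta/3$ and use the minimax principle. On the subspace $w_0=w_1=0$ we have $H<1$ as a form, so at most two eigenvalues are $\ge1$. If $\theta\ge5$, then $3\theta>\lambda$, so $H>1$ on chains supported in $\{0,1\}$. Thus $\theta\notin\Theta$. If $\theta\le\frac12$, then $1.37(w_1+w_2)^2\le2.65w_1^2+2.9w_2^2$ shows that $H<1$ on the hyperplane $w_0+w_1=0$. Again $\theta\notin\Theta$. By the analytic Fredholm theorem, $\Theta$ is finite. ∎

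Fix $\theta\notin\Theta$. Let $g$ be the even solution of $\ddot g=-g^3$ with fundamental period $2\pi$ and $g(0)>0$. It satisfies $g(t+\pi)=-g(t)$ and $\langle g\cos t\rangle>0$. Define a self-adjoint operator $B$ on $E_1$ by

$$(w,Bw)=\|w\|^2-\langle g^2\,w^\circ\cdot Hw^\circ\rangle,\qquad w^\circ=w-\langle g^2w\rangle/\langle g^2\rangle.$$

It is a compact perturbation of the identity.

**Lemma 5.2.** *The kernel of $B$ is spanned by $c\dot g$.*

**Proof.** The equation $Bw=0$ is equivalent to $-\ddot w^\circ=g^2Hw^\circ$. A component $f$ of $w^\circ$ in an eigenbasis of $H$ satisfies $-\ddot f=\mu g^2f$ and $\langle g^2f\rangle=0$, with $\mu\in[0,3]\setminus\{1\}$.

The odd part of $f$ solves the Dirichlet problem on $[0,\pi]$. Its lowest eigenvalue is $3$, with eigenfunction $\dot g$. The even part solves the Neumann problem. Its first two eigenvalues are $0$ and $1$, with eigenfunctions $1$ and $g$. All further Neumann eigenfunctions have at least two zeros in $(0,\pi)$, so their eigenvalues exceed $3$, by Sturm comparison with $\dot g$. Thus $f=0$, unless $\mu=3$ and $f\in\mathbb R\dot g$. ∎

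### 5.2. Perturbation

Denote by $L_\Omega$ the action for the frequency $\Omega$. If $\phi$ is not convex, then the mean length of a bond need not depend smoothly on its oscillation. We avoid this difficulty by choosing $\Omega$ in such a way that each bond oscillates either very strongly or very weakly.

**Proposition 5.3.** *If $n$ is sufficiently large and $c_n^{-2}\le\Omega\le2c_n^{-2}$, then $L_\Omega$ has a critical point $Q$ such that*

$$\|Q-\langle Q\rangle-\Omega cg\|\le\Omega^{-1/2},\qquad\ker L_\Omega''(Q)=\mathbb R\dot Q.$$

**Proof.** Constants below are independent of $n$ and $\Omega$. Put $q^0=\Omega cg$ and $\alpha_j=\Omega|(\nabla c)_j|$. Call the bond $j$ *inner* if $|j|\le n$, and *outer* otherwise. By Lemma 5.1,

$$n=O(\log\Omega),\qquad\alpha_j\ge\Omega^{1/2}\ \text{ for }|j|\le n,\qquad\sum_{|j|>n}\alpha_j^2\le C/\Omega.$$

Let $v$ belong to the ball $\mathcal B=\{v\in E_1:\|v-q^0\|\le\Omega^{-1/2}\}$, and put $u=\nabla v$. With $\delta$ a suitable multiple of $\Omega^{-1/2}$, we have $\|v-q^0\|_\infty\le\delta$ and $\sum_{|j|>n}\sup_tu_j^2\le\delta^2$.

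*Step 1: the mean positions.* Since $\phi_3\ge0$, there are $\eta>0$ and a smooth function $\chi$ with $\chi=\phi$ on $[-\eta,\infty)$ and $\chi''\ge\phi_2/2$ on $\mathbb R$. If $\phi_3=0$, we take $\chi=\phi$. Replace $\phi$ by $\chi$ on the outer bonds. The mean force is then $f_j(x)=\langle\phi'(x+u_j)\rangle$ on inner bonds, and $f_j(x)=\langle\chi'(x+u_j)\rangle$ on outer bonds.

On inner bonds $f_j'=\phi''+3\langle u_j^2\rangle$. So for all $j$,

$$f_j'\ge C^{-1}(1+\alpha_j^2).\tag{5.3}$$

The modified action at $a+v$ is therefore uniformly concave in $a\in E_0$. It has a unique maximizer $a=a(v)$, which depends smoothly on $v$.

Let $e_j$ be the zero of $f_j$. On outer bonds, $|f_j(0)|\le C\sup_tu_j^2$. On inner bonds, $f_j(-\phi_3/3)=\phi'(-\phi_3/3)+\langle u_j^3\rangle=O(1+\delta\alpha_j^2)$, since $\langle g^3\rangle=0$. By (5.3),

$$e_j=-\phi_3/3+O(\delta)\ \text{ for }|j|\le n,\qquad\sum_{|j|>n}|e_j|\le C\delta^2.\tag{5.4}$$

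If $\psi=0$, then $\nabla a=e$. So $\nabla a$ is bounded, and the modification is inactive near $a+v$.

*Step 2: the case $\psi\ne0$.* The numbers $\sigma_j=f_j((\nabla a)_j)$ tend to zero as $|j|\to\infty$ and satisfy

$$\sigma_j-\sigma_{j-1}=\langle\psi'(a_j+v_j)\rangle.$$

As $\psi'$ is increasing and $\langle\psi'(q^0_j)\rangle=0$, the right side is positive if $a_j>\delta$ and negative if $a_j<-\delta$.

Let $[i,l]$ be a maximal interval on which $a>\delta$, and let $j\in[i,l]$. Then $\sigma$ increases on $[i-1,l]$. So either $\nabla a\ge e$ on $[j,l]$, or $\nabla a\le e$ on $[i-1,j]$. In both cases $a_j\le\delta+\sum_k|e_k|$. The same argument gives a lower bound, and thus $\|a\|_\infty\le Cn$.

Let $\phi_3>0$, and suppose that $\sigma$ has a negative minimum at $j$. Then $a_{j+1}\ge-\delta$ and $a_j\le\delta$, so $\sigma_j\ge f_j(-2\delta)$. By (5.4), the bond $j$ must be outer, and $\sigma_j\ge-C\delta$. It follows that $\nabla a\ge-C\delta$ on all outer bonds. So here too the modification is inactive near $a+v$.

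In all cases, $I(v)=L_\Omega(a(v)+v)$ is a smooth function on $\mathcal B$ whose critical points yield critical points of $L_\Omega$.

*Step 3: the residual.* For $q=a(q^0)+q^0$, the terms containing $g^3$ cancel by (5.1), and

$$\Omega^2\ddot q+\nabla^*\phi'(\nabla q)+\psi'(q)=F_0+F_1g+F_2g^2,$$

with time-independent chains $F_k$. Our bounds on $a$ give $\|F_0\|_\infty\le Cn^3$ and $\|F_1\|_2\le Cn^2\Omega$. They also show that the restriction of $F_2$ to $|j|>n+2$ has $\ell^2$-norm at most $Cn/\Omega$.

By the choice of $a$, the left side has mean zero. So $F_0=-\langle g^2\rangle F_2$, which bounds $F_2$ by $Cn^3$ at the remaining sites. Hence

$$\|I'(q^0)\|\le Cn^2\Omega.\tag{5.5}$$

*Step 4: the Hessian.* Let $q=a(v)+v$ and $r=\nabla q$. Since $w-w^\circ\in E_0$,

$$(w,I''(v)w)=\Omega^2\|w\|^2-\min_{b\in E_0}\sum_j\bigl\langle\phi''(r_j)(\nabla w^\circ+\nabla b)_j^2+\psi''(q_j)(w^\circ+b)_j^2\bigr\rangle.$$

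We have $\phi''(r_j)=3\alpha_j^2g^2+\varepsilon_j$, with $|\varepsilon_j|\le Cn^2(1+\alpha_j)$. Recall that $\langle g^2w^\circ\rangle=0$. So, compared with $b=0$, no choice of $b$ lowers the $j$-th bond term by more than

$$\frac{\langle\varepsilon_j(\nabla w^\circ)_j\rangle^2}{\langle\phi''(r_j)\rangle}\le Cn^4\langle(\nabla w^\circ)_j^2\rangle.$$

Here we have used (5.3). If $\psi\ne0$, the on-site terms obey the same estimates, with $\sqrt\theta\,\Omega|c_j|$ in place of $\alpha_j$. At $b=0$, the sum equals $\Omega^2\langle g^2w^\circ\cdot Hw^\circ\rangle+O(n^2\Omega)\|w\|^2$. Therefore

$$\|\Omega^{-2}I''(v)-B\|\le Cn^2/\Omega,\qquad v\in\mathcal B.\tag{5.6}$$

*Step 5: conclusion.* The function $I$ is invariant under $t\mapsto-t$, and $B$ is invertible on even chains by Lemma 5.2. By (5.5) and (5.6), the map $v\mapsto v-\Omega^{-2}B^{-1}I'(v)$ is a contraction of the even part of $\mathcal B$. Its fixed point $v$ gives the critical point $Q=a(v)+v$.

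By (5.6) and Lemma 5.2, $\ker I''(v)$ has dimension at most one. The same is true for $\ker L_\Omega''(Q)$, since the $E_0$-block of $L_\Omega''(Q)$ is invertible. This kernel contains $\dot Q\neq0$. ∎

## 6. Prescribing the fundamental period

Fix a non-resonant $\omega$, and let $L=L_\omega$. By Bertrand's postulate, there are infinitely many primes $p$ such that Proposition 5.3 applies to $\Omega=p\omega$. We consider only large primes of this kind. Each gives a critical point $q(t)=Q(pt)$ of $L$, which may be degenerate as a $2\pi$-periodic solution.

### 6.1. Reduction near one solution

The kernel of $L''(q)=A+K(q)$ is finite-dimensional. Its elements solve the linearized equation, so all their time derivatives lie in $E$. Write this kernel as an orthogonal sum $\mathbb R\dot q\oplus Z$, and let $P$ be the orthogonal projection onto the kernel.

The time shift by $2\pi/p$ generates an action of $\mathbb Z_p$ on $Z$. By Proposition 5.3, it fixes no nonzero vector. As $p$ is prime, the action on $Z\setminus\{0\}$ is free.

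The operator $L''(q)+P$ is invertible. So for small $z\in Z$, the function

$$x\mapsto L(x)+\tfrac12\|\rho\|^2,\qquad\rho=P(x-q)-z,$$

has a unique critical point $x(z)$ near $q$, depending smoothly on $z$. The critical value $G(z)$ is $\mathbb Z_p$-invariant, and $-G'(z)$ is the $Z$-component of $\rho$.

The equation $L'(x)=-\rho$ shows that $\dot x\in E$. Since $L$ is invariant under time shifts, it follows that

$$(\dot\rho,x(z))=0.\tag{6.1}$$

Fix a closed ball $\mathcal D\subset Z$ about $0$ such that, in a neighborhood of $\mathcal D$, the operator $L''(x(z))+P$ is invertible, $\|x(z)-q\|\le1$, and

$$(\ddot q,x(z))\ne0.\tag{6.2}$$

This is possible because $(\ddot q,q)=-\|\dot q\|^2$. By Proposition 5.3,

$$\bigl|\langle x(z)_1e^{ipt}\rangle\bigr|\ge p/C,\qquad z\in\mathcal D,\tag{6.3}$$

with $C$ independent of $p$.

**Lemma 6.1.** *If $G$ has a critical point $z\ne0$ in $\mathcal D$, then $x(z)$ is a breather with frequency $\omega$. Otherwise $\deg(G',\mathcal D,0)\ne0$.*

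**Proof.** If $G'(z)=0$, then $\rho$ is a multiple of $\dot q$. By (6.1) and (6.2), $\rho=0$. So $x=x(z)$ is a critical point of $L$, and $P(x-q)=z$. Its fundamental period is $2\pi/k$, where $k$ divides $p$ by (6.3). If $z\ne0$, then $x$ is not $\mathbb Z_p$-invariant. Thus $k=1$, and Proposition 2.1 applies.

In the other case, $G'/|G'|$ induces an equivariant self-map of a sphere on which $\mathbb Z_p$ acts freely. Such a map has degree $1$ modulo $p$; see [15]. If $Z=\{0\}$, the degree is $1$ by convention. ∎

### 6.2. Two distant solutions

**Lemma 6.2.** *Let $G$ be smooth near a product $\mathcal D$ of closed Euclidean balls about $0$. Assume that $0$ is its only critical point in $\mathcal D$, and that $\deg(G',\mathcal D,0)\ne0$. If $F$ is smooth near $\mathbb T^2\times\mathcal D$, and $F'$ is sufficiently close to $(0,G')$ in the uniform norm, then $F$ has a critical point in $\mathbb T^2\times\mathcal D$.*

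**Proof.** The maximal invariant set in $\mathcal D$ for the gradient flow of $G$ is $\{0\}$. The Euler characteristic of its Conley index equals $\pm\deg(G',\mathcal D,0)$, by [16]. So this index has nonzero rational homology. By the product formula, the same holds for the index of $\mathbb T^2\times\{0\}$.

Isolating neighborhoods and their indices persist under uniformly small perturbations of the vector field [17]. Hence the gradient flow of $F$ has a nonempty compact invariant set in $\mathbb T^2\times\mathcal D$. Such a set contains a critical point. ∎

**Proof of Theorem 1.2.** If the first case of Lemma 6.1 occurs for infinitely many $p$, then the theorem follows from (6.3). Otherwise, choose arbitrarily large primes $p_1\ne p_2$ for which the second case occurs. We mark the associated objects by an index $i\in\{1,2\}$.

Let $S_1$ be the time shift by $s_1$. Let $S_2$ be the time shift by $s_2$, followed by a lattice translation by $J$ sites. For $(s,z)$ near $\mathbb T^2\times\mathcal D_1\times\mathcal D_2$, define

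$$\Phi(x,s,z)=L(x)+\tfrac12\|\rho_1\|^2+\tfrac12\|\rho_2\|^2,\qquad\rho_i=P_i(S_i^{-1}x-q^i)-z_i.$$

This function is smooth in all variables, since the range of $P_i$ consists of smooth chains. The following estimates hold as $J\to\infty$, uniformly in $(s,z)$ by compactness.

Let $x^0=S_1x^1(z_1)+S_2x^2(z_2)$. Approximating the $x^i(z_i)$ by finitely supported chains, we see that

$$\partial_x\Phi(x^0)=o(1),\qquad\partial_x^2\Phi(x^0)=A+K_1+K_2+o(1),$$

where $K_i=S_i\bigl[K(x^i(z_i))+P_i\bigr]S_i^{-1}$. The operators $A+K_i$ have uniformly bounded inverses, and

$$A+K_1+K_2=(A+K_1)A^{-1}(A+K_2)-K_1A^{-1}K_2.$$

The last term tends to zero in norm. Indeed, $A$ commutes with the $S_i$, the operators in brackets are compact, and $S_1^{-1}S_2\to0$ weakly.

So $\partial_x^2\Phi(x^0)$ has a uniformly bounded inverse. By the contraction mapping theorem, $\Phi(\cdot,s,z)$ has a critical point $x=x^0+o(1)$ that depends smoothly on $(s,z)$. Denote the critical value by $F(s,z)$. Then $-\partial_{z_i}F$ is the $Z_i$-component of $\rho_i$, and

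$$\partial_{s_i}F=(\dot\rho_i,S_i^{-1}x).$$

As $J\to\infty$, the chain $S_i^{-1}x$ converges weakly to $x^i(z_i)$, and $\rho_i$ converges to its counterpart in Subsection 6.1. By (6.1), it follows that $F'\to(0,G_1',G_2')$ uniformly.

The degree of $(G_1',G_2')$ is the product of two nonzero degrees. So by Lemma 6.2, $F$ has a critical point if $J$ is large. At this point, $\rho_i=\lambda_i\dot q^i$ and $\lambda_i(\ddot q^i,S_i^{-1}x)=0$ for some real numbers $\lambda_i$. By (6.2) we have $\lambda_i=0$. Hence $L'(x)=0$.

By (6.3), the $p_i$-th Fourier coefficient of $x$ has modulus at least $p_i/(2C)$ at some site, for $i=1,2$. If $2\pi/k$ is the fundamental period of $x$, then $k$ divides both $p_1$ and $p_2$, so $k=1$. By Proposition 2.1, $x$ is a breather with frequency $\omega$. Its amplitude is at least $p_1/(2C)$, and $p_1$ can be taken arbitrarily large. ∎

## References

[1] G. Arioli, H. Koch, *Some breathers and multi-breathers for FPU-type chains*, arXiv:1809.04311 (2018).

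[2] R.S. MacKay, S. Aubry, *Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators*, Nonlinearity **7**, 1623–1643 (1994).

[3] S. Flach, *Existence of localized excitations in nonlinear Hamiltonian lattices*, Phys. Rev. E **51**, 1503–1507 (1995).

[4] K. Yoshimura, Y. Doi, *Existence of odd, even, and multi-pulse discrete breathers in infinite Fermi-Pasta-Ulam lattices*, J. Differ. Equations **298**, 560–608 (2021).

[5] G. James, *Centre manifold reduction for quasilinear discrete systems*, J. Nonlinear Sci. **13**, 27–63 (2003).

[6] S. Aubry, G. Kopidakis, V. Kadelburg, *Variational proof for hard discrete breathers in some classes of Hamiltonian dynamical systems*, Discrete Contin. Dyn. Syst. B **1**, 271–298 (2001).

[7] B. Sánchez-Rey, G. James, J. Cuevas, J.F.R. Archilla, *Bright and dark breathers in Fermi-Pasta-Ulam lattices*, Phys. Rev. B **70**, 014301 (2004).

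[8] G. Arioli, F. Gazzola, *Periodic motions of an infinite lattice of particles with nearest neighbor interaction*, Nonlinear Anal. **26**, 1103–1114 (1996).

[9] G. Arioli, A. Szulkin, *Periodic motions of an infinite lattice of particles: the strongly indefinite case*, Ann. Sci. Math. Québec **22**, 97–119 (1998).

[10] A. Pankov, *Travelling Waves and Periodic Oscillations in Fermi-Pasta-Ulam Lattices*, Imperial College Press (2005).

[11] D. Hennig, N.I. Karachalios, *Existence of exponentially spatially localised breather solutions for lattices of nonlinearly coupled particles: Schauder's fixed point theorem approach*, arXiv:2105.00745 (2021).

[12] G. James, P.G. Kevrekidis, J. Cuevas, *Breathers in oscillator chains with Hertzian interactions*, Physica D **251**, 39–59 (2013).

[13] D. Gromoll, W. Meyer, *Periodic geodesics on compact Riemannian manifolds*, J. Differential Geom. **3**, 493–510 (1969).

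[14] P.H. Rabinowitz, *Minimax Methods in Critical Point Theory with Applications to Differential Equations*, CBMS Regional Conf. Ser. Math. **65**, AMS (1986).

[15] M.A. Krasnosel'skii, P.P. Zabreiko, *Geometrical Methods of Nonlinear Analysis*, Springer (1984).

[16] C.K. McCord, *On the Hopf index and the Conley index*, Trans. Amer. Math. Soc. **313**, 853–860 (1989).

[17] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS Regional Conf. Ser. Math. **38**, AMS (1978).
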